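\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\m}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Op}{\operatorname{Op}_\hbar}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Dolgopyat estimates for virtually expanding maps]{Dolgopyat estimates for virtually expanding maps:\\ a cohomological criterion and exponential mixing}
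\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a virtually expanding map of a closed manifold of any dimension, and let $\tau$ be a smooth function. We prove that the transfer operators twisted by $e^{i\nu\tau}$ satisfy a Dolgopyat estimate into $L^1$, uniformly in large $\nu$, if and only if the equation $F^*\zeta-\zeta=\dd\tau$ has no measurable solution over an absolutely continuous invariant measure. This holds for an open and dense set of $\tau$. It gives the estimate of Castorrini and Fernando without their partial hyperbolicity, transversality and compatibility hypotheses. For volume preserving maps we also determine exactly when an estimate with polynomial loss in $\nu$ holds. Exponential mixing of circle extensions and higher order limit theorems follow.
\end{abstract}
\maketitle

\section{Introduction}

The mixing rate of a circle extension $(x,z)\mapsto(Fx,z+\tau(x))$, and the fine asymptotics of the Birkhoff sums of $\tau$, depend on the twisted transfer operators $\cL_\nu=\cL(e^{i\nu\tau}\,\cdot\,)$ at large frequencies $\nu$. Bounds on these operators originate in Dolgopyat's work \cite{D98,D02}. When $F$ is smooth and uniformly expanding, the only obstruction is that $\tau$ be cohomologous to a constant \cite{D02,CH}. See \cite{BE} for maps with discontinuities and \cite{F11} for the semiclassical approach.

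Tsujii \cite{Ts} introduced the larger class of \emph{virtually expanding} maps, which expand covectors only on average over preimages. Castorrini and Fernando \cite{CF} recently proved a Dolgopyat estimate for some of them. Their maps are partially hyperbolic endomorphisms of $\T^2$ of a special form. They assume a quantitative transversality condition \textbf{(B1)} on $\tau$, and a condition \textbf{(P)} comparing the growth of $\|\cL^n1\|_\infty$ with the other rates. They identify \textbf{(B1)} with a cohomological condition when $F$ is a skew product and $\tau$ depends only on the base. We know of no other general result of this kind.

Our main result, Theorem \ref{thm:DI}, treats every virtually expanding map in every dimension. Its only hypothesis on $\tau$ is qualitative: the equation $F^*\zeta-\zeta=\dd\tau$ has no measurable solution. This hypothesis is also necessary for the uniform estimate that we prove. Under the assumptions of \cite{CF}, condition \textbf{(P)} turns out to be superfluous, and their loss $|\nu|^\delta$ can be removed (Proposition \ref{prop:U}).

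We then give three further results. Theorem \ref{thmA} shows that, for every $F$, the hypothesis fails only on finitely many subspaces of infinite codimension. Theorem \ref{thmB} characterises the weaker estimate with polynomial loss, for volume preserving maps in all dimensions and for sufficiently regular dissipative maps of surfaces. Theorem \ref{thmC} contains the statistical consequences.

Two features of the expanding case are missing here. Derivatives of Birkhoff sums along inverse branches need not converge, and the powers of $\cL$ need not be uniformly bounded on $L^2$. We deal with the first by the invariant measure method of Furstenberg and Kifer \cite{FK}, which has been used to characterise expansion on average for random diffeomorphisms \cite{Ch}; for averages over preimages see also \cite{ACS}. This yields a contraction in the mean only. To deal with the second, we insert a weight that makes the contraction uniform, and then remove it by Stein's analytic interpolation \cite{St} against a large deviation bound. The microlocal calculus is needed only at one fixed time, as in \cite{F11,CH,Ts,DD}.

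Section \ref{sec:setting} states the results and Section \ref{sec:transfer} collects the operator estimates. Theorem \ref{thm:DI} is proved in Section \ref{sec:main}, and Theorems \ref{thmA}--\ref{thmC} in Sections \ref{sec:A}--\ref{sec:C}. Appendix \ref{app} relates our hypothesis to \textbf{(B1)}.

\section{Setting and main results}\label{sec:setting}

\subsection{Assumptions on the map}
Let $M$ be a closed connected Riemannian manifold of dimension $d$, with normalised volume $\m$, and let $F:M\to M$ be a $C^\infty$ local diffeomorphism. Put
\[
J_n(x)=|\det D_xF^n|^{-1},\qquad A_n(x)=(D_xF^n)^*:T^*_{F^nx}M\to T^*_xM,
\]
\[
B_t(F^n)=\sup_{y\in M}\ \sup_{0\ne\xi\in T^*_yM}\ \sum_{F^nx=y}J_n(x)\Big(\frac{|\xi|}{|A_n(x)\xi|}\Big)^t .
\]
Throughout, $F$ is \emph{$s$-virtually expanding} in the sense of \cite{Ts}:
\[
s>0\quad\text{and}\quad B_{2s}(F^n)<1\ \text{ for some }n\ge1.
\]
This condition is $C^1$-open and does not depend on the metric. It is implied by the stronger condition of the same name in \cite{CF}; see \cite[Lemma 3.1]{CF}. For example, for any $s$ it holds near $(x,y)\mapsto(\ell x,y+\ell\cos2\pi x)$ on $\T^2$ when $\ell$ is large \cite{Ts}.

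Such a map has finitely many ergodic absolutely continuous invariant probabilities (acips). We denote them by $\mu_k=\rho_k\m$.

\subsection{Assumptions on the observable}
Let $\tau\in C^\infty(M,\R)$ and $\tau_n=\sum_{j<n}\tau\circ F^j$. We consider the equation
\begin{equation}\label{CE}
F^*\zeta-\zeta=\dd\tau
\end{equation}
for a real one-form $\zeta$. We say that it is \emph{solvable over $\mu_k$} if some measurable $\zeta$ satisfies it $\mu_k$-almost everywhere. Our hypothesis is the following.

\medskip
\noindent\textbf{(H)} Equation \eqref{CE} is not solvable over any ergodic acip.
\medskip

Define affine maps $G_n(x):T^*_{F^nx}M\to T_x^*M$ by
\[
G_n(x)\xi=A_n(x)\xi-\dd_x\tau_n.
\]
They satisfy $G_{n+l}(x)=G_n(x)\circ G_l(F^nx)$, and \eqref{CE} reads $\zeta(x)=G_1(x)\zeta(Fx)$. We also refer to the following two conditions, with the labels they have in \cite{CF}.

\medskip
\noindent\textbf{(A6)} Each $\mu_k$ is weakly mixing.

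\noindent\textbf{(B2)} There are no $k$, $\nu\neq0$, $c\in S^1$ and measurable $\phi:M\to S^1$ with $e^{i\nu\tau}=c\,\phi\circ F/\phi$ $\mu_k$-a.e.

\subsection{Main results}
Set
\[
\cL u(y)=\sum_{Fx=y}J_1(x)u(x),\qquad \cL_\nu u=\cL(e^{i\nu\tau}u),\qquad \|u\|_\nu=\|u\|_{L^2}+(1+|\nu|)^{-s}\|u\|_{H^s}.
\]
We say that the \emph{Dolgopyat inequality holds with loss $\delta\ge0$} if there are $C,\gamma,\nu_0>0$ such that
\begin{equation}\label{DI}\tag{DI}
\|\cL_\nu^nu\|_\nu\le C|\nu|^\delta e^{-\gamma n}\|u\|_\nu\qquad(n\ge0,\ |\nu|\ge\nu_0,\ u\in H^s).
\end{equation}

\begin{thm}[Dolgopyat inequality]\label{thm:DI}
Let $F$ be $s$-virtually expanding and $\tau\in C^\infty(M,\R)$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If \textbf{(H)} holds, there are $C,\gamma,\nu_0>0$ such that
\begin{equation}\label{uniform}
\|\cL^n_\nu u\|_{L^1}\le Ce^{-\gamma n}\|u\|_\nu\qquad(n\ge0,\ |\nu|\ge\nu_0,\ u\in H^s).
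\end{equation}
Moreover \eqref{DI} holds with $\delta=0$ if $s>d/2$, and with $\delta=(d-2s)/4$ if $s<d/2$. It holds with every $\delta>0$ if $s=d/2$ or if $\sup_n\|\cL^n1\|_\infty<\infty$.
\item If \textbf{(H)} fails, there is $c>0$ such that, for every $n$,
\[
\liminf_{\nu\to\infty}\ \sup_{\|u\|_\nu\le1}\|\cL_\nu^nu\|_{L^1}\ge c.
\]
\end{enumerate}
In particular \textbf{(H)} is necessary and sufficient for \eqref{uniform}.
\end{thm}

On surfaces this gives \eqref{DI} with $\delta<1/2$ for every $s$. The next statement places \cite[Theorem 2.10]{CF} in this picture.

\begin{prop}\label{prop:U}
Inequality \eqref{DI} holds with $\delta=0$ if and only if
\begin{equation}\label{U}
\lim_{n\to\infty}\ \sup_{(y,\xi)\in T^*M}\ \sum_{F^nx=y,\ |G_n(x)\xi|\le R}J_n(x)=0\qquad\text{for every }R>0.
\end{equation}
For the maps of \cite{CF}, condition \textbf{(B1)} implies \eqref{U}. Hence \textbf{(B1)} alone implies \textbf{(H)}, and \eqref{DI} with $\delta=0$.
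\end{prop}

\begin{bigthm}[Genericity]\label{thmA}
The functions $\tau$ for which \textbf{(H)} fails form a finite union of linear subspaces of $C^\infty(M,\R)$, each of infinite codimension and closed in the $C^1$ topology. In particular \eqref{uniform} and \eqref{DI} hold for an open and dense set of $\tau$.
\end{bigthm}

\begin{bigthm}[Estimates with polynomial loss]\label{thmB}\
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Suppose that $F$ preserves a smooth positive volume. Then this volume is mixing, and every measurable solution of \eqref{CE} is smooth. Inequality \eqref{DI} holds for some $\delta$ if and only if \eqref{CE} has no smooth \emph{closed} solution.
\item Suppose that $d\le2$, and that either $F$ preserves a smooth positive volume or $s>d/2$. Then \eqref{DI} holds for some $\delta$ if and only if \textbf{(H)} holds. If $F$ also has a continuous positive invariant density, both are equivalent to \textbf{(B2)}.
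\end{enumerate}
\end{bigthm}

\begin{bigthm}[Exponential mixing and limit theorems]\label{thmC}
Assume \eqref{DI} for some $\delta$; for instance, assume \textbf{(H)}. Then \textbf{(B2)} holds. If \textbf{(A6)} also holds, then:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item the map $\tilde F(x,z)=(Fx,z+\tau(x))$ of $M\times\T$ mixes H\"older observables exponentially fast with respect to each measure $\mu_k\times\mathrm{Leb}$;
\item if $F$ is a virtually expanding map of the class considered in \cite{CF} and $\mu_k(\tau)=0$ for all $k$, then the Edgeworth, mixing global and mixing local expansions of \cite[Section 2]{CF} hold to every order.
\end{enumerate}
\end{bigthm}

\begin{rmk}
One question is left open. Suppose that $F$ preserves no smooth volume, and that $s\le d/2$ or $d\ge3$. If \textbf{(H)} fails then so does \eqref{uniform}, but we do not decide in general whether \eqref{DI} can hold with a positive loss.
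\end{rmk}

\section{Transfer operators}\label{sec:transfer}

\subsection{Spectral gap and ergodic properties}
The sequence $B_{2s}(F^n)$ is submultiplicative, so it decays exponentially. By Chebyshev's inequality there are $C,\kappa>0$ such that
\begin{equation}\label{cheb}
\sum_{F^nx=y,\ |A_n(x)\xi|\le e^{\kappa n}|\xi|}J_n(x)\le Ce^{-\kappa n}\qquad(0\ne\xi\in T_y^*M).
\end{equation}
Testing $B_{2s}$ on the least expanded covector gives $J_n^{1+2s/d}\le B_{2s}(F^n)$. Hence $\sup J_n\to0$.

Tsujii's theorem \cite{Ts} states that $\cL$ has essential spectral radius less than $1$ on $H^s$. Since $\cL$ is positive and preserves integrals, it has the following standard consequences. Proofs are in \cite[Section 3]{CF} and apply on any closed manifold.
\begin{itemize}[leftmargin=*]
\item The spectrum on the unit circle consists of finitely many semisimple eigenvalues, which we call \emph{peripheral}.
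\item Each $\rho_k$ lies in $H^s$, the sets $E_k=\{\rho_k>0\}$ are disjoint modulo null sets, and every acip is a convex combination of the $\mu_k$.
\item The basins $\mathcal B_k$ of the $\mu_k$ have positive volume and partition $M$ modulo null sets. The Ces\`aro averages of $\cL^n$ converge in norm to $\Pi u=\sum_k\rho_k\int_{\mathcal B_k}u\,\dd\m$.
\end{itemize}
The peripheral spectral projector $P$ has finite rank. It is the norm limit of $\cL^{n_i}$ along any sequence $n_i\to\infty$ such that $z^{n_i}\to1$ for all peripheral $z$. Thus $P$ is positive and contracts $L^1$, and for some $\sigma<1$,
\begin{equation}\label{LY0}
\|\cL^nu\|_{H^s}\le C\sigma^n\|u\|_{H^s}+C\|u\|_{L^1}.
\end{equation}

\begin{lem}\label{lem:spread}
Let $\mu=\mu_k$, and let $(\pi_y)$ be a measurable family of probabilities on $T_y^*M$. Then
\[
\int\pi_{F^nx}\{\xi\ne0:\ |A_n(x)\xi|\le e^{\kappa n}|\xi|\}\,\dd\mu(x)\le Ce^{-\kappa n/2}.
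\]
\end{lem}
\begin{proof}
The integrand $f$ takes values in $[0,1]$, and $\int f\,\dd\m=\int\cL^nf\,\dd\m\le Ce^{-\kappa n}$ by \eqref{cheb}. Apply Cauchy--Schwarz, using $\rho_k\in L^2$.
\end{proof}

\begin{lem}[Large deviations]\label{lem:LD}
Suppose that no peripheral eigenvalue $z\ne1$ satisfies $z^n=1$. Let $w>0$ be smooth, with $\mu_k(\log w)<0$ for all $k$. Then there are $\ve\in(0,1]$ and $c>0$ such that $\|(w^\ve\cL^n)^j1\|_{H^s}\le Ce^{-cj}$ for all $j$.
\end{lem}
\begin{proof}
Put $S=\cL^n$ and $\phi=\log w$. The Ces\`aro averages of $S$ converge to $\Pi$, and there is $c_0>0$ with $\int\phi\,\Pi f\le-2c_0\int f$ for $f\ge0$. Consider the cone
\[
\mathcal C=\Big\{f\ge0:\ \|f\|_{H^s}\le K\int f\Big\},
\]
with $K$ so large that $1\in\mathcal C$ and $K\ge4C$, where $C$ is as in \eqref{LY0}. Fix $l$ so large that every $f\in\mathcal C$ satisfies
\[
\|S^lf\|_{H^s}\le\frac K2\int f,\qquad \sum_{i=1}^l\int\phi\,S^if\le-c_0l\int f.
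\]
In operator norm,
\[
(w^\ve S)^l=S^l+\ve\sum_{i=1}^lS^{l-i}\phi S^i+O(\ve^2).
\]
So for small $\ve$ this operator preserves $\mathcal C$ and multiplies integrals of elements of $\mathcal C$ by at most $1-\ve c_0l/2$. Iterating proves the lemma.
\end{proof}

\subsection{The twisted operators}
We use the semiclassical pseudodifferential calculus on $M$; see \cite[Appendix E]{DZ} or \cite{Zw}. We need three facts beyond the composition and change of variables rules.
\begin{itemize}[leftmargin=*]
\item For a positive elliptic symbol $b$ of order $t$ and small $\hbar$, the operator $\Op(b)$ has an inverse of order $-t$.
\item An operator of order $0$ with principal symbol $p$ has $L^2$ norm at most $\sup|p|+o(1)$ as $\hbar\to0$, uniformly in bounded families. Equality holds when $p$ is independent of $\hbar$.
\item With $\jp\xi=(1+|\xi|^2)^{1/2}$ and $t>0$, the norm $\|u\|_{t,\hbar}=\|\Op(\jp\xi^t)u\|_{L^2}$ is uniformly equivalent to $\|u\|_{L^2}+\hbar^t\|u\|_{H^t}$.
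\end{itemize}
In particular $\|\cdot\|_{s,1/|\nu|}$ is uniformly equivalent to $\|\cdot\|_\nu$ for large $|\nu|$. Complex conjugation exchanges $\nu$ and $-\nu$, so we may take $\nu>0$ in all high frequency estimates.

\begin{lem}\label{lem:symbol}
Let $a,b$ be positive elliptic symbols of the same order, let $f,g$ be smooth functions, and let $\beta=\hbar\nu\in[-1,1]$. For fixed $n$, as $\hbar\to0$,
\[
\|\Op(a)\,f\,\cL_\nu^n\,g\,\Op(b)^{-1}\|^2_{L^2\to L^2}\le\sup_{y,\xi}\sum_{F^nx=y}J_n(x)\frac{|f(y)g(x)|^2\,a(y,\xi)^2}{b(x,A_n(x)\xi-\beta\,\dd_x\tau_n)^2}+o(1).
\]
The error is uniform in $\beta$, and for $f$ in bounded subsets of $C^\infty$. For fixed $\beta$ and $f$, equality holds.
\end{lem}
\begin{proof}
Call the operator $T$. Then
\[
TT^*=\Op(a)f\,\cL^n_\nu\, S\,(\cL_\nu^n)^*\bar f\Op(a)^*,
\]
where $S$ has principal symbol $p=|g|^2b^{-2}$ and $(\cL_\nu^n)^*v=e^{-i\nu\tau_n}v\circ F^n$. The operator $e^{i\nu\tau_n}Se^{-i\nu\tau_n}$ is pseudodifferential, with principal symbol $p(x,\eta-\beta\,\dd_x\tau_n)$. Up to a smoothing error of size $O(\hbar^\infty)$, its kernel is supported so near the diagonal that distinct inverse branches of $F^n$ do not interact. Changing variables on each branch shows that $TT^*$ has order $0$, and that its principal symbol is the sum in the statement.
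\end{proof}

Fix $n_1$ with $B_{2s}(F^{n_1})\le1/100$.

\begin{lem}[Lasota--Yorke inequality]\label{lem:LY}
For small $\hbar$ and $|\nu|\le1/\hbar$,
\begin{equation}\label{LY}
\|\cL_\nu^{n_1}u\|_{s,\hbar}\le\tfrac14\|u\|_{s,\hbar}+C\|u\|_{L^2}.
\end{equation}
Consequently each $\cL_\nu$ has essential spectral radius less than $1$ on $H^s$. Moreover, suppose that $1\le p\le2$, $\delta'\ge0$, and
\[
\|\cL_\nu^nu\|_{L^p}\le C|\nu|^{\delta'}e^{-\gamma n}\|u\|_\nu\qquad(n\ge0,\ |\nu|\ge\nu_0).
\]
Then \eqref{DI} holds with $\delta=\delta'+d(1/p-1/2)$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:symbol} with $f=g=1$, $a=\jp\xi^s$ and $b=L+\jp\xi^s$. The sum is at most $1/50$ for large $|\xi|$, by the choice of $n_1$. The same bound holds for the remaining $\xi$ if $L$ is large. This proves \eqref{LY}, and the claim on the essential spectral radius follows from Hennion's theorem \cite{He}.

Mollifying at a small multiple of the scale $\hbar$ gives, for each $\eta>0$,
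\[
\|u\|_{L^2}\le\eta\|u\|_{s,\hbar}+C_\eta\hbar^{-d(1/p-1/2)}\|u\|_{L^p}.
\]
With $\hbar=1/|\nu|$, the numbers $X_j=\|\cL_\nu^{jn_1}u\|_{s,\hbar}$ therefore satisfy
\[
X_{j+1}\le\tfrac12X_j+C|\nu|^\delta e^{-\gamma jn_1}\|u\|_\nu.
\]
This gives \eqref{DI} along multiples of $n_1$. The other times follow because $\cL_\nu$ is uniformly bounded for $\|\cdot\|_\nu$, by Lemma \ref{lem:symbol}.
\end{proof}

\section{Proof of the Dolgopyat estimate (Theorem \ref{thm:DI})}\label{sec:main}

\subsection*{Road map}
We first show that \textbf{(H)} forces the cotangent cocycle of the circle extension to expand in the mean. This produces a smooth weight $w$, with $\mu_k(\log w)<0$, such that $w^{-1/2}\cL_\nu^n$ is a contraction for all large $\nu$. In the opposite direction, $w^{\ve/2}\cL^n_\nu$ has exponentially decaying powers by Lemma \ref{lem:LD}. The operator $\cL_\nu^n$ lies between these two in an analytic family, and the three lines theorem gives (a). Part (b) is proved with explicit test functions.

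\subsection{Expansion in the mean}
On $T^*M\oplus\R$ consider the linear cocycle
\[
\hat A_n(x)(\xi,\beta)=(A_n(x)\xi-\beta\,\dd_x\tau_n,\ \beta).
\]
Fix $\mu=\rho\m$ among the $\mu_k$. For $\mu$-a.e.\ $y$, the numbers $p_n(x)=J_n(x)\rho(x)/\rho(y)$ form the conditional distribution of $x$ given $F^nx=y$. Define
\[
c_n(\mu,\tau)=\int\min_{|v|=1}\sum_{F^nx=y}p_n(x)\log|\hat A_n(x)v|\ \dd\mu(y).
\]

\begin{prop}\label{prop:FK}
If \eqref{CE} is solvable over $\mu$, then $c_n\le0$ for all $n$. Otherwise $\liminf c_n/n\ge\kappa$.
\end{prop}
\begin{proof}
For every measurable unit section $v$,
\begin{equation}\label{cn}
c_n\le\int\log|\hat A_n(x)v(F^nx)|\,\dd\mu(x),
\end{equation}
with equality for a measurable choice $v_n$ of minimisers. If $\zeta$ solves \eqref{CE}, take $v=(\zeta,1)/\jp\zeta$. The integrand is then $\log\jp\zeta-\log\jp\zeta\circ F^n$. This is a bounded coboundary, so its integral vanishes, as one sees by truncating $\log\jp\zeta$.

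Assume now that there is no solution.

\emph{Step 1: an invariant family of measures.} Let $\hat A_n$ act on the unit spheres by normalisation, and put
\[
\sigma^n_j(x)=\frac{\hat A_j(x)v_n(F^jx)}{|\hat A_j(x)v_n(F^jx)|},\qquad\pi^n_x=\frac1n\sum_{j<n}\delta_{\sigma_j^n(x)}.
\]
The map $\hat A_1(x)$ sends $\sigma^n_j(Fx)$ to $\sigma^n_{j+1}(x)$. Hence $\hat A_1(x)_*\pi^n_{Fx}-\pi^n_x$ has total variation at most $2/n$. The cocycle identity and the invariance of $\mu$ also give
\[
\frac{c_n}n=\iint\log|\hat A_1(x)v|\,\dd\pi^n_{Fx}(v)\,\dd\mu(x).
\]
Pass to a subsequence along which $c_n/n$ tends to its lower limit $\ell$, and $\pi^n$ converges to a family of probabilities $\pi$. Here convergence is tested on bounded functions that are measurable in $x$ and continuous in $v$. The families $\pi^n_{Fx}$ converge to $\pi_{Fx}$ in the same sense, because a test function can be averaged over preimages with the weights $p_1$. Therefore $\hat A_1(x)_*\pi_{Fx}=\pi_x$ almost everywhere, and
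\begin{equation}\label{ell}
\ell=\frac1l\iint\log|\hat A_l(x)v|\,\dd\pi_{F^lx}(v)\,\dd\mu(x)\qquad\text{for all }l\ge1.
\end{equation}

\emph{Step 2: $\pi$ is carried by $\{\beta=0\}$.} The mass $\pi_x\{\beta\ne0\}$ is $F$-invariant, hence constant. Suppose that it is positive. Restrict $\pi_x$ to $\{\beta\ne0\}$, normalise, and push forward by $(\xi,\beta)\mapsto\xi/\beta$. We obtain probabilities $\lambda_x$ on $T_x^*M$ with $G_1(x)_*\lambda_{Fx}=\lambda_x$.

Let $\lambda'_x$ be the law of the difference of two independent samples of $\lambda_x$. Then $A_l(x)_*\lambda'_{F^lx}=\lambda'_x$. By Lemma \ref{lem:spread}, for every $R$,
\[
\int\lambda'_x\{0<|\xi|\le R\}\,\dd\mu\le Ce^{-\kappa l/2}+\int\lambda'_y\{0<|\xi|\le Re^{-\kappa l}\}\,\dd\mu .
\]
The right side tends to $0$ as $l\to\infty$. Thus $\lambda'_x=\delta_0$, so $\lambda_x$ is a point mass $\delta_{\zeta(x)}$. Then $\zeta$ solves \eqref{CE}, a contradiction.

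\emph{Step 3.} On $\{\beta=0\}$ we have $\hat A_l=A_l$, and $\log|A_l(x)\xi|\ge-Cl$ for unit $\xi$. So \eqref{ell} and Lemma \ref{lem:spread} give $\ell\ge\kappa-Ce^{-\kappa l/2}$ for every $l$.
\end{proof}

\subsection{The weight}

\begin{lem}\label{lem:weight}
Assume \textbf{(H)}. There are $n\ge1$, $t\in(0,s]$ and smooth positive functions $g,w$ such that $n$ and $w$ satisfy the hypotheses of Lemma \ref{lem:LD}, and
\begin{equation}\label{weight}
b_g(y):=\max_{|v|=1}\sum_{F^nx=y}J_n(x)\frac{g(x)}{g(y)}|\hat A_n(x)v|^{-2t}<w(y)\qquad\text{for all }y\in M.
\end{equation}
\end{lem}
\begin{proof}
Take for $n$ a prime so large that $c_n(\mu_k,\tau)>0$ for all $k$, and that no peripheral eigenvalue $z\ne1$ satisfies $z^n=1$. On $E_k$ put
\[
b(y)=\max_{|v|=1}\sum_{F^nx=y}p_n(x)|\hat A_n(x)v|^{-2t}.
\]
Since $\log|\hat A_nv|$ is bounded, Taylor expansion gives $\int\log b\,\dd\mu_k\le-2tc_n(\mu_k,\tau)+Ct^2$. Fix $t\le s$ so small that this is negative for all $k$.

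The functions $g_i=\frac1i\sum_{j<i}\cL^j1$ are smooth and positive. Along a subsequence they converge almost everywhere to $\Pi1=\sum_k\m(\mathcal B_k)\rho_k$. Almost every point of $E_k$ has no preimage in another $E_{k'}$, so $b_{g_i}\to b$ $\mu_k$-a.e. Also $\cL^ng_i\le\|\cL^n1\|_\infty\,g_i$, so the $b_{g_i}$ are uniformly bounded above. By Fatou's lemma, $\int\log b_{g_i}\,\dd\mu_k<0$ for some $i$ and all $k$.

Put $g=g_i$. The function $b_g$ is continuous and positive, and we take for $w$ a smooth function slightly larger than $b_g$.
\end{proof}

\subsection{Removing the weight}

\begin{lem}\label{lem:interp}
Let $w>0$ be smooth, $n\ge1$, $1\le q\le\infty$ and $1/p=1/2+1/(2q)$. Suppose that
\[
\|(w^\ve\cL^n)^j1\|_{L^q}\le Ce^{-cj}\qquad(j\ge0)
\]
for some $\ve\in(0,1]$ and $c>0$. Put $T_z=w^{-z/2}\cL_\nu^n$ for $z\in\mathbb C$. There are $\Lambda$ and $C'$, independent of $\nu$, with the following property. If $u\in L^2$ and $N>0$ satisfy
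\[
\|T_z^ju\|_{L^2}\le Ne^{cj/8}\qquad\text{for all }j\ge0\text{ and }z\in1+i[-\Lambda,\Lambda],
\]
then $\|\cL_\nu^{nj}u\|_{L^p}\le C'Ne^{-cj/16}$ for all $j$.
\end{lem}
\begin{proof}
Taking $j=0$ gives $\|u\|_{L^2}\le N$. With $W_j=\prod_{i=1}^jw\circ F^{ni}$ we have $T_z^ju=\cL_\nu^{nj}(W_j^{-z/2}u)$. Cauchy--Schwarz gives the pointwise bound
\[
|T_z^ju|^2\le\cL^{nj}(W_j^{-\operatorname{Re}z})\cdot\cL^{nj}|u|^2.
\]
By H\"older's inequality,
\[
\|T_z^ju\|_{L^p}\le N\,\|(w^{-\operatorname{Re}z}\cL^n)^j1\|_{L^q}^{1/2}.
\]
This is at most $Ne^{Kj}$ on the strip $-\ve\le\operatorname{Re}z\le1$, with $K$ depending only on $w$, $F$ and $n$. On $\operatorname{Re}z=-\ve$ it is at most $CNe^{-cj/2}$.

Choose $\Lambda$ with $c\Lambda^2/8\ge K$. The function $\Phi(z)=e^{cjz^2/8}T_z^ju$ is holomorphic with values in $L^p$, and bounded on the strip. On the left boundary, $\|\Phi\|_{L^p}\le CNe^{-3cj/8}$. On the right boundary, $\|\Phi\|_{L^p}\le Ne^{cj/4}$: use the hypothesis when $|\operatorname{Im}z|\le\Lambda$, and the bound $Ne^{Kj}$ otherwise. In the three lines theorem at $z=0$, the left boundary has weight $1/(1+\ve)\ge1/2$. Hence $\|\Phi(0)\|_{L^p}\le CNe^{-3cj/16+cj/8}$.
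\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:DI}(a)]
Take $n,t,g,w$ from Lemma \ref{lem:weight}. By Lemma \ref{lem:LD} and Sobolev embedding, the first hypothesis of Lemma \ref{lem:interp} holds with
\[
q=\infty\ \text{ if }s>d/2,\qquad q=\frac{2d}{d-2s}\ \text{ if }s<d/2,\qquad\text{any }q<\infty\ \text{ if }s=d/2.
\]
If $\cL^n1$ is bounded uniformly in $n$, it also holds for any $q<\infty$, with $\ve/q$ in place of $\ve$. Indeed, $(\cL^{nj}W_j^{\ve/q})^q\le C\cL^{nj}W_j^\ve$ by H\"older's inequality.

Fix $q$, let $\Lambda$ be given by Lemma \ref{lem:interp}, and put $\hbar=1/\nu$. For $v=(\xi,1)/\jp\xi$ we have $|\hat A_n(x)v|=\jp{G_n(x)\xi}/\jp\xi$. So Lemma \ref{lem:symbol} and \eqref{weight} give
\[
\|g^{-1/2}T_zg^{1/2}\|_{t,\hbar}^2\le\max(b_g/w)+o(1)\le1
\]
for all $z\in1+i[-\Lambda,\Lambda]$, once $\nu$ is large. For these $z$ and all $j$ it follows that
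\[
\|T_z^ju\|_{L^2}\le C\|g^{-1/2}u\|_{t,\hbar}\le C\|u\|_\nu.
\]
Lemma \ref{lem:interp} now gives $\|\cL_\nu^{nj}u\|_{L^p}\le Ce^{-cj/16}\|u\|_\nu$. Since $\cL_\nu$ is bounded on $L^p$ uniformly in $\nu$, exponential decay holds at all times. This implies \eqref{uniform}. By Lemma \ref{lem:LY}, it also implies \eqref{DI} with $\delta=d/(2q)$, which is the stated loss.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DI}(b)]
Let $\zeta$ solve \eqref{CE} over $\mu_k$, and extend it by zero outside $E_k$. Choose $R$ such that $a=\m(E_k\cap\{|\zeta|\le R\})>0$.

Every measurable one-form is a limit in measure of forms $\dd\psi$ with $\psi$ smooth. To see this, approximate the form by constants on disjoint small coordinate cubes, and cut off the corresponding affine functions near the boundaries of the cubes.

Fix $n$ and put $\Theta=\psi\circ F^n-\tau_n$. As $\dd\psi\to\zeta$ in measure, $\dd\Theta$ converges in measure on $E_k$ to $F^{n*}\zeta-\dd\tau_n=\zeta$. We can therefore choose $\psi$, and a smooth $\chi:M\to[0,1]$ supported in $\{|\dd\Theta|<R+1\}$, with $\int\chi\,\dd\m\ge a/2$. For $u=\chi e^{i\nu\Theta}$ we have
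\[
\cL_\nu^nu=e^{i\nu\psi}\cL^n\chi,\qquad\text{so}\qquad\|\cL^n_\nu u\|_{L^1}\ge a/2.
\]
For an integer $l\ge s$, we have $\|u\|_{H^l}\le C(R+1)^l\nu^l+O(\nu^{l-1})$, where $C$ depends only on $M$ and $l$. Interpolating with $\|u\|_{L^2}\le1$ gives $\limsup_{\nu\to\infty}\|u\|_\nu\le C(R+1)^s$. This bound does not depend on $n$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

We first bound solutions pointwise. Put
\begin{equation}\label{Q}
V(\xi)=\jp\xi^{-2s},\qquad Qf(y,\xi)=\sum_{F^{n_1}x=y}J_{n_1}(x)f(x,G_{n_1}(x)\xi).
\end{equation}
By the choice of $n_1$, there are $R$ and $C$, depending only on $F$ and a bound for $\|\dd\tau\|_\infty$, such that
\begin{equation}\label{drift}
QV\le\tfrac12V\ \text{ on }\{|\xi|>R\},\qquad QV\le CV\ \text{ everywhere}.
\end{equation}
Fix $\mu=\rho\m$ among the $\mu_k$, and let $E=\{\rho>0\}$.

\begin{lem}\label{lem:bound}
There is a measurable function $\Gamma$, finite almost everywhere on $E$ and independent of $\tau$, such that every solution of \eqref{CE} over $\mu$ satisfies $|\zeta|\le\Gamma\|\dd\tau\|_\infty$ a.e.\ on $E$. If $\rho$ is bounded, one can take $\Gamma=C\rho^{-1/(2s)}$.
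\end{lem}
\begin{proof}
By scaling it suffices to treat $\|\dd\tau\|_\infty\le1$. Put
\[
f=1_EV(\zeta),\qquad D=E\cap\{|\zeta|\le R\},\qquad\cK=1_{E\setminus D}\,\cL^{n_1}.
\]
By \eqref{drift}, $\cK f\le f/2$. From $\rho=1_D\rho+\cK\rho$ we get
\[
\rho=\sum_{i<j}\cK^i(1_D\rho)+\cK^j\rho.
\]
For every $L$ we have $\rho\le Lf+\rho1_{\{\rho>Lf\}}$, and $\cK$ contracts $L^1$. Hence $\cK^j\rho\to0$ in $L^1$. Using Cauchy--Schwarz and $1_D\le Cf$,
\[
\rho\le\sum_{i\ge0}(\cK^i1_D)^{1/2}(\cL^{in_1}\rho^2)^{1/2}\le C\jp\zeta^{-s}\sum_{i\ge0}2^{-i/2}(\cL^{in_1}\rho^2)^{1/2}\quad\text{on }E.
\]
The last series converges in $L^2$ and does not involve $\tau$. If $\rho$ is bounded, it is at most $C\rho^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The functions $\tau$ for which \eqref{CE} is solvable over $\mu$ form a linear space $Z$. By Proposition \ref{prop:FK}, $Z=\bigcap_n\{\tau:c_n(\mu,\tau)\le0\}$, which is $C^1$-closed. It remains to find, for each $N$, a space of dimension $N$ that meets $Z$ only at $0$.

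For $y\in E$ let
\[
\ve_n(y)=\max\{|\xi|:\ \xi\in T_y^*M,\ |A_n(x)\xi|\le\Gamma(x)\text{ for all }x\in E\cap F^{-n}y\}.
\]
Applying Lemma \ref{lem:spread} to a measurable maximiser gives, for every $\eta>0$,
\[
\mu\{\ve_n>\eta\}\le Ce^{-\kappa n/2}+\mu\{\Gamma\ge\eta e^{\kappa n}\}\longrightarrow0.
\]

A positive measure set of points $x\in E$ admit a point $x'\in E\setminus\{x\}$ with $Fx'=Fx$. Otherwise $\rho\circ F^n=J_n\rho$ a.e.\ on $E$, which contradicts recurrence because $\sup J_n\to0$. Fix $\eta$ with
\[
(1+\|DF\|_\infty\|DF^{-1}\|_\infty)\,\eta<1/2.
\]
For some $n$, the set $X$ of those $x$ for which $x'$ can be chosen with $\ve_n(x),\ve_n(x')\le\eta$ still has positive measure.

Preperiodic points form a null set, again because $\sup J_n\to0$. So we can choose density points $x_1,\dots,x_N$ of $X$ with infinite, pairwise disjoint forward orbits. Let $O$ be a union of disjoint balls around them, so small that $F|_O$ is injective and
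\[
F^{j+1}(O)\cap F(O)=\emptyset\qquad(1\le j\le n).
\]
Choose $\tau^{(i)}$ supported in the $i$th ball, with $|\dd_{x_i}\tau^{(i)}|>\frac12\|\dd\tau^{(i)}\|_\infty$.

Suppose that a combination $\tau$ of the $\tau^{(i)}$, with $\|\dd\tau\|_\infty=1$, admits a solution $\zeta$. Then $|\dd_x\tau|>1/2$ for a positive measure set of $x\in X\cap O$. For such $x$, no preimage of $x$ or $x'$ of order between $1$ and $n$ lies in $O$. Hence, almost surely, $A_n(z)\zeta(x)=\zeta(z)$ for all $z\in E\cap F^{-n}x$, and likewise for $x'$. Lemma \ref{lem:bound} now gives $|\zeta(x)|,|\zeta(x')|\le\eta$.

Since $x'\notin O$, we have $A_1(x')\zeta(Fx)=\zeta(x')$. Therefore
\[
|\dd_x\tau|=|A_1(x)\zeta(Fx)-\zeta(x)|<1/2,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

If $F$ preserves a smooth positive volume, a conformal change of metric makes it equal to $\m$. This conjugates all the $\cL_\nu$ by one smooth positive function, so it does not affect the statements. We work in one of two situations.
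\begin{enumerate}[label=(R\arabic*)]
\item $F$ preserves $\m$. We put $\rho=1$ and $U=M$.
\item $s>d/2$. We let $\rho$ be one of the $\rho_k$, which is continuous, and put $U=\{\rho>0\}$.
\end{enumerate}
In both cases $U$ is open and $F(U)\subset U$.

\subsection{Regularity of solutions}

\begin{lem}\label{lem:return}
Given a compact subset of $U$, there are $\chi\in C_c^\infty(U,[0,1])$ equal to $1$ on it and $c>0$ such that $\cL^n(\chi^2)\ge c$ on $\supp\chi$ for infinitely many $n$.
\end{lem}
\begin{proof}
In case (R1) take $\chi=1$. In case (R2) put $f=(1-\chi^2)\rho$, and recall the peripheral projector $P=\lim\cL^{n_i}$. We have $0\le Pf\le\rho$ and $\int Pf=\int f$. On the finite dimensional space of those $\phi\in\operatorname{ran}P$ with $|\phi|=O(\rho)$, the norms $\|\phi\|_{L^1}$ and $\sup_U|\phi|/\rho$ are equivalent. So $Pf\le\rho/2$ if $\chi=1$ on a sufficiently large compact set. Then $\cL^{n_i}(\chi^2\rho)$ converges uniformly to $\rho-Pf\ge\rho/2$. The lemma follows because $\rho$ is bounded above, and bounded below on $\supp\chi$.
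\end{proof}

The next lemma is a radial estimate, in the spirit of the microlocal approach to Liv\v sic theory in \cite{BL}. For finite regularity of real coboundaries over virtually expanding maps with $s>d/2$, see Morris \cite{Mo}.

\begin{lem}\label{lem:reg}
Let $j\in\{0,1\}$ and $r\ge0$, with $r+j>0$. Let $\omega\in H^r_{\rm loc}(U)$ be a $j$-form such that $F^*\omega-z\omega$ is smooth on $U$ for some $|z|=1$. Then $\omega$ is smooth on $U$.
\end{lem}
\begin{proof}
It suffices to prove $\omega\in H^{r+1/2}_{\rm loc}(U)$ and iterate. Take $\chi$ and $c$ from Lemma \ref{lem:return}. For $0<\ve\le1$ put
\[
a_\ve(\xi)=\jp\xi^{r+1/2}\jp{\ve\xi}^{-1/2}.
\]
These symbols are bounded in the class of order $r+1/2$, and each has order $r$. Let $S_\ve$ be a quantisation of $a_\ve$, with $\hbar=1$, acting on $j$-forms.

As in Lemma \ref{lem:symbol}, $\|S_\ve\chi F^{n*}\omega\|_{L^2}^2$ is the quadratic form of a pseudodifferential operator of order $2r+1$, with bounds uniform in $\ve$. Its principal symbol at $(y,\xi)$ is the form
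\begin{equation}\label{form}
v\longmapsto\sum_{F^nx=y}J_n(x)\chi(x)^2a_\ve(A_n(x)\xi)^2\,|A_n(x)v|^2,
\end{equation}
where $A_n(x)v$ means $v$ if $j=0$.

Let $y\in\supp\chi$ and $|\xi|\ge1$, and let $n$ be a large time given by Lemma \ref{lem:return}. By \eqref{cheb}, the preimages that expand $\xi$ by $e^{\kappa n}$, and also $v$ if $j=1$, have total weight $\sum J_n\chi^2\ge c/2$. Since $\jp\xi/\jp{\ve\xi}$ increases with $|\xi|$, the sum \eqref{form} is at least
\[
2^{-r-1}c\,e^{2\kappa n(r+j)}a_\ve(\xi)^2|v|^2.
\]
Fix $n$ so large that this is at least $4a_\ve(\xi)^2|v|^2$.

The sharp G\aa rding inequality says that an operator of order $2r+1$ with nonnegative Hermitian principal symbol is bounded below by $-C\|\cdot\|_{H^r}^2$. Here $C$ is uniform in bounded families, and the result holds for systems \cite[Section 18.1]{Ho}. It gives
\[
\|S_\ve\chi F^{n*}\omega\|^2_{L^2}\ge4\|S_\ve\chi\omega\|_{L^2}^2-C\|\chi'\omega\|_{H^r}^2,
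\]
where $\chi'\in C_c^\infty(U)$ equals $1$ near $\supp\chi\cup F^n(\supp\chi)$. This applies to our $\omega$ by density, because each $S_\ve$ has order $r$.

As $F^{n*}\omega-z^n\omega$ is smooth on $U$, the left side is at most $2\|S_\ve\chi\omega\|_{L^2}^2+C$. So $\|S_\ve\chi\omega\|_{L^2}$ stays bounded as $\ve\to0$, which means that $\chi\omega\in H^{r+1/2}$.
\end{proof}

We draw two conclusions. First, assume (R1), and let $\cL\phi=z\phi$ with $|z|=1$ and $\phi\in H^s$. Since $\cL$ is the adjoint of an isometry of $L^2$, we have $\phi\circ F=\bar z\phi$. By Lemma \ref{lem:reg}, $\phi$ is smooth. The forms $F^{n*}\dd\phi$ are uniformly bounded, so \eqref{cheb} and $\cL1=1$ force $\dd\phi=0$. Hence
\begin{equation}\label{mixing}
\cL^n\to\Pi\ \text{ in norm on }H^s,\qquad\Pi u=\int u\,\dd\m .
\end{equation}
In particular $\m$ is mixing. An ergodicity theorem for random conservative diffeomorphisms, proved by a different method, appears in \cite{DDZ}.

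Second, in both (R1) and (R2), a solution $\zeta$ of \eqref{CE} over $\rho\m$ is locally bounded on $U$ by Lemma \ref{lem:bound}. It is therefore smooth on $U$ by Lemma \ref{lem:reg}.

\subsection{Closed solutions}
A closed solution makes $\tau$ behave like a locally constant function. Such functions are a classical obstruction to exponential mixing \cite{Ru}.

\begin{prop}\label{prop:closed}
If \eqref{CE} has a smooth closed solution on $U$, then \eqref{DI} fails for every $\delta$.
\end{prop}
\begin{proof}
Assume \eqref{DI}, and put $\gamma'=\gamma/(1+\delta)$. By Lemma \ref{lem:return} there are a compact set $W\subset U$ of positive volume, $c>0$ and $n$ such that $\cL^n1_W\ge c$ on $W$ and $e^{-\gamma'n}<c$. The set
\[
W_j=\{x:\ F^{ni}x\in W\text{ for }0\le i\le j\}
\]
has volume at least $c^j\m(W)$.

Cover $W$ by finitely many closed balls $O_a\subset U$, and choose $\psi_a\in C^\infty(M)$ with $\dd\psi_a=\zeta$ near $O_a$. The function $\tau_n+\psi_a-\psi_b\circ F^n$ is locally constant near the compact set $O_a\cap F^{-n}O_b$. So it takes finitely many values on that set. Let $L$ be the total number of these values, over all $a$ and $b$.

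For each $x\in W_j$ there are $a,b$ such that
\[
X=\tau_{nj}+\psi_a-\psi_b\circ F^{nj}
\]
evaluated at $x$ is a sum of $j$ of these values. There are at most $(j+1)^L$ such sums. Thus, for some $a$, $b$ and $\theta\in\R$,
\[
\m\{X=\theta\}\ge C^{-1}c^j(j+1)^{-L}.
\]

On the other hand, $\|e^{i\nu\psi_a}\|_\nu\le C$, so for $|\nu|\ge\nu_0$,
\[
\Big|\int e^{i\nu X}\dd\m\Big|\le\|\cL_\nu^{nj}e^{i\nu\psi_a}\|_{L^1}\le C|\nu|^\delta e^{-\gamma nj}.
\]
The positivity of the Fej\'er kernel gives, with $T=e^{\gamma'nj}$,
\[
\m\{X=\theta\}\le\frac1T\int_{-T}^T\Big|\int e^{i\nu X}\dd\m\Big|\,\dd\nu\le\frac{2\nu_0}T+CT^\delta e^{-\gamma nj}\le Ce^{-\gamma'nj}.
\]
The two bounds are incompatible for large $j$.
\end{proof}

\subsection{Non-closed solutions}
A solution with $\dd\zeta\ne0$ is an invariant connection with curvature. Curvature is a known source of cancellation for contact flows and prequantum maps \cite{Li,FT}. Here it acts at the length scale $\nu^{-1/2}$.

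\begin{prop}\label{prop:curved}
Assume (R1), and let $\zeta$ be a smooth solution of \eqref{CE} with $\Omega=\dd\zeta\not\equiv0$. Then \eqref{DI} holds for some $\delta$.
\end{prop}
\begin{proof}
Fix $0<t<\min\{s,1\}$. Since $\cL1=1$, Jensen's inequality gives $B_{2t}(F^n)\le B_{2s}(F^n)^{t/s}\to0$. Let $r=\nu^{-1/2}$. We write $\|\cdot\|$ for the $L^2$ norm and $|x-x'|$ for the distance. All terms $o(1)$ refer to $\nu\to\infty$, with the other parameters fixed.

For nearby points let $I(x,x')$ be the integral of $\zeta$ along the short geodesic from $x$ to $x'$. By Stokes' theorem and \eqref{CE},
\begin{gather}
I(x_0,x)+I(x,x')-I(x_0,x')=O(|x_0-x|\,|x-x'|),\label{I1}\\
I(F^nx,F^nx')-I(x,x')-\tau_n(x')+\tau_n(x)=O_n(|x-x'|^3).\label{I2}
\end{gather}
Define the covariant difference and the associated seminorm
\[
Du(x,x')=e^{-i\nu I(x,x')}u(x')-u(x),\qquad[u]^2=r^{2t}\iint_{|x-x'|<r}\frac{|Du(x,x')|^2}{|x-x'|^{d+2t}}\,\dd\m\,\dd\m .
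\]
From $|Du|\le|u(x')-u(x)|+\min\{2,C\nu|x-x'|\}\,|u(x')|$ we get
\begin{equation}\label{compare}
[u]\le C\nu^{t/2}\|u\|_\nu.
\end{equation}

\emph{Step 1: a Lasota--Yorke inequality.} We claim that, for fixed $n$ and large $\nu$,
\begin{equation}\label{magLY0}
[\cL_\nu^nu]\le CB_{2t}(F^n)^{1/2}[u]+C_n\|u\|,
\end{equation}
with $C$ independent of $n$. We use two localisation facts.

First, suppose that $\sum\chi_\alpha^2=1$ and $\sum|\chi_\alpha(x)-\chi_\alpha(x')|^2\le L^2r^{-2}|x-x'|^2$. The identity
\[
D(\chi_\alpha u)=\chi_\alpha(x')Du+(\chi_\alpha(x')-\chi_\alpha(x))u(x)
\]
gives
\begin{equation}\label{IMS}
\Big|\Big(\sum_\alpha[\chi_\alpha u]^2\Big)^{1/2}-[u]\Big|\le CL\|u\|.
\end{equation}

Second, for $f$ supported in $B(x_0,Lr)$, define a function on $T_{x_0}M$ by
\[
f^\sharp(X)=r^{d/2}e^{-i\nu I(x_0,x)}f(x),\qquad x=\exp_{x_0}(rX).
\]
By \eqref{I1}, $|f^\sharp(X')-f^\sharp(X)|$ and $r^{d/2}|Df(x,x')|$ differ by $O(L|X-X'|\,|f^\sharp(X')|)$. The double integral formula for the homogeneous $\dot H^t$ norm then gives, for small $r$,
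\begin{equation}\label{rescale}
[f]\le C\|f^\sharp\|_{\dot H^t}+C_L\|f\|,\qquad\|f^\sharp\|_{H^t}\le C[f]+C_L\|f\|,
\end{equation}
with $C$ independent of $L$.

Now take a partition as in \eqref{IMS}, with $L$ a fixed constant and $\chi_\alpha$ supported in $B(y_\alpha,r)$. For $x\in F^{-n}y_\alpha$, let $\chi_{\alpha,x}$ be the part of $\chi_\alpha\circ F^n$ supported near $x$. These functions form another such partition, with $L$ depending on $n$. By \eqref{I2},
\[
(\chi_\alpha\cL_\nu^nu)^\sharp=\sum_{F^nx=y_\alpha}J_n(x)\,g_x\circ(D_xF^n)^{-1}.
\]
Here $g_x$ is obtained from $(\chi_{\alpha,x}u)^\sharp$ by a change of variables that is $C^1$-close to the identity, and multiplication by a function that is $C^1$-close to a constant of modulus one. Both errors are $O_n(r)$. Hence $\|g_x\|_{H^t}\le C\|(\chi_{\alpha,x}u)^\sharp\|_{H^t}$ for large $\nu$.

The Fourier transform of the sum is $\sum_x\hat g_x(A_n(x)\xi)$. By Cauchy--Schwarz,
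\[
|\xi|^{2t}\Big|\sum_x\hat g_x(A_n(x)\xi)\Big|^2\le B_{2t}(F^n)\sum_xJ_n(x)^{-1}|A_n(x)\xi|^{2t}|\hat g_x(A_n(x)\xi)|^2.
\]
Integrating in $\xi$ gives
\[
\|(\chi_\alpha\cL_\nu^nu)^\sharp\|_{\dot H^t}^2\le B_{2t}(F^n)\sum_x\|g_x\|_{\dot H^t}^2.
\]
Summing over $\alpha$, and using \eqref{rescale} and \eqref{IMS} for both partitions, proves \eqref{magLY0}.

Since $\cL_\nu$ contracts $L^2$, iteration gives $n_2$ and $C_0\ge1$ such that, for large $\nu$,
\begin{equation}\label{magLY}
[\cL^n_\nu u]\le\tfrac14[u]+C_0\|u\|\qquad\text{for all positive multiples $n$ of }n_2.
\end{equation}

\emph{Step 2: curvature forces a loss of mass.} Fix a smooth $\chi:M\to[0,1]$, not identically zero, whose support lies in a coordinate chart and avoids the zeros of $\Omega$. We claim that there is $C_1\ge1$ with the following property. For every $\ve\in(0,1)$ and every $n\ge n(\ve)$, the function $v=\cL_\nu^nu$ satisfies
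\begin{equation}\label{loss}
\int\chi|v|^2\dd\m\le C_1(\|u\|^2-\|v\|^2)+C_1\ve^{2t}[u]^2+o(1)\|u\|^2.
\end{equation}

Let $Z$ be a random vector of $T_xM$, with a fixed smooth radial density $\varphi$ supported in the unit ball. Put
\[
\cE(f)=\int\E\,|Df(x,\exp_x(r\ve Z))|^2\,\dd\m(x).
\]
Then $\cE(f)\le C\|f\|^2$ and $\cE(f)\le C\ve^{2t}[f]^2$. The adjoint of $\cL_\nu^n$ is an isometry, so $\tilde v=(\cL_\nu^n)^*v=e^{-i\nu\tau_n}v\circ F^n$ satisfies $\|u-\tilde v\|^2=\|u\|^2-\|v\|^2$. Therefore
\begin{equation}\label{Ev}
\cE(\tilde v)\le C\ve^{2t}[u]^2+C(\|u\|^2-\|v\|^2).
\end{equation}

Given $y$, choose $x\in F^{-n}y$ with probability $J_n(x)$, and set $Y=\ve D_xF^nZ$. In the chart, $Y$ has a density $p_y(Y)$ that is smooth in $(y,Y)$ and has bounded support. The density of $r^{-1}(F^n\exp_x(r\ve Z)-y)$ converges uniformly to $p_y$. By \eqref{I2},
\[
|D\tilde v(x,x')|=|Dv(F^nx,F^nx')|+O_n(r)|v(F^nx')|\qquad\text{for }|x-x'|\le r.
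\]
Hence, on a neighbourhood $O$ of $\supp\chi$,
\begin{equation}\label{edge}
\int_O\int|Dv(y,y+rY)|^2p_y(Y)\,\dd Y\,\dd\m(y)\le\cE(\tilde v)+o(1)\|v\|^2.
\end{equation}

Let $Y'$ be an independent copy of $Y$. Consider the geodesic quadrilateral with vertices $y$, $y+rY$, $y+r(Y+Y')$ and $y+rY'$. The integral of $\nu\zeta$ around it is $\Omega_y(Y,Y')+o(1)$. Comparing the two paths from $y$ to the opposite vertex gives
\[
|e^{i\Omega_y(Y,Y')}-1|\,|v(y)|\le\sum_{\text{four edges}}|Dv|+o(1)|v(y)|.
\]
Square this and integrate against $\chi(y)p_y(Y)p_y(Y')$. Each edge is controlled by \eqref{edge}; for the two edges not starting at $y$, translate $y$ and use $p_{y+O(r)}=p_y+o(1)$. We obtain
\begin{equation}\label{hol}
\int\chi|v|^2\ \E|e^{i\Omega_y(Y,Y')}-1|^2\,\dd\m\le16\,\cE(\tilde v)+o(1)\|v\|^2.
\end{equation}

It remains to bound the expectation from below. By \eqref{cheb},
\[
\E e^{i\xi(Y)}=\sum_{F^nx=y}J_n(x)\hat\varphi(\ve A_n(x)\xi)\longrightarrow0\qquad(n\to\infty),
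\]
uniformly in $y$ and in $\xi$ bounded away from $0$. For $y\in\supp\chi$ choose a unit vector $e$ with $|\Omega_y(\cdot,e)|$ bounded below. The Fej\'er kernel gives
\[
\mathbb P(|\Omega_y(Y,e)|\le1)\le C\int_{-1}^1|\E e^{i\lambda\Omega_y(Y,e)}|\,\dd\lambda\longrightarrow0.
\]
Outside this event the covector $\Omega_y(Y,\cdot)$ has norm at least $1$. Averaging first over $Y'$, we conclude that $\E e^{i\Omega_y(Y,Y')}\to0$ uniformly on $\supp\chi$. So the expectation in \eqref{hol} is at least $1$ for $n\ge n(\ve)$. Together with \eqref{Ev}, this proves \eqref{loss}.

\emph{Step 3: interpolation.} Put $w=(1+\chi/C_1)^{-1}$. By \eqref{mixing}, $w\cL^n\to w\Pi$ in norm, and $w\Pi$ has spectral radius $\int w\,\dd\m<1$. So there is $c>0$ such that $w\cL^n$ has spectral radius less than $e^{-c}$ for all large $n$.

Choose $\ve$ with $1+17C_0^2\ve^{2t}\le e^{c/4}$, and then a large multiple $n\ge n(\ve)$ of $n_2$. The first hypothesis of Lemma \ref{lem:interp} holds with $q=1$ and exponent $1$ on $w$. Let $\Lambda$ be given by that lemma. For $z\in1+i[-\Lambda,\Lambda]$ and large $\nu$, \eqref{loss} and \eqref{magLY} give
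\[
\|T_zu\|^2\le(1+o(1))\|u\|^2+\ve^{2t}[u]^2,\qquad[T_zu]^2\le\tfrac14[u]^2+8C_0^2\|u\|^2.
\]
For the second bound we used $[w^{-z/2}v]\le\sqrt2\,[v]+o(1)\|v\|$. Thus the norm
\[
N(u)^2=\|u\|^2+2\ve^{2t}[u]^2
\]
satisfies $N(T_zu)\le e^{c/8}N(u)$. Lemma \ref{lem:interp} and \eqref{compare} give
\[
\|\cL_\nu^{nj}u\|_{L^1}\le C\nu^{t/2}e^{-cj/16}\|u\|_\nu.
\]
Since $\cL_\nu$ contracts $L^1$, Lemma \ref{lem:LY} completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmB}]
(a) Mixing and smoothness were proved after Lemma \ref{lem:reg}. If there is a closed solution, \eqref{DI} fails by Proposition \ref{prop:closed}. If there is none, then either \textbf{(H)} holds or there is a smooth solution that is not closed. In these cases \eqref{DI} follows from Theorem \ref{thm:DI} and Proposition \ref{prop:curved} respectively.

(b) Suppose that \textbf{(H)} fails, so that there is a smooth solution $\zeta$ on $U$. It is automatically closed if $d=1$. If $d=2$, then $F^*\dd\zeta=\dd\zeta$ gives
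\[
|\dd\zeta|(F^nx)=J_n(x)\,|\dd\zeta|(x).
\]
Recurrence and $\sup J_n\to0$ force $\dd\zeta=0$ on $U$. Thus \eqref{DI} fails by Proposition \ref{prop:closed}. The converse is Theorem \ref{thm:DI}.

Now suppose that there is a continuous positive invariant density. Then $U=M$: in case (R2) the disjoint open sets $E_k$ cover the connected manifold $M$. We show in Section \ref{sec:C} that \eqref{DI} implies \textbf{(B2)}.

Conversely, if \textbf{(H)} fails, the class of the closed form $\zeta$ is fixed by $F^*$. The covering $F$ has degree at least $2$, so $M$ is a circle, a torus or a Klein bottle. The fixed space of $F^*$ in $H^1(M,\R)$ has dimension at most one, since on the torus $|\det F^*|\ge2$. This space is defined over $\mathbb Q$, so $\nu\zeta$ has periods in $2\pi\mathbb Z$ for some $\nu\ne0$. Then $\phi=\exp(i\nu\int\zeta)$ is well defined, and $e^{i\nu\tau}\phi/\phi\circ F$ is constant. So \textbf{(B2)} fails.
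\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec:C}

The space $H^s$ is dense in $L^1$, and $\cL_\nu$ contracts $L^1$. So \eqref{DI} implies that $\cL_\nu^nu\to0$ for all $u\in L^1$ and $|\nu|\ge\nu_0$. If $e^{i\nu\tau}=c\,\phi\circ F/\phi$ $\mu_k$-a.e.\ with $\nu\ne0$, then
\[
\cL_{j\nu}(\phi^j\rho_k)=c^j\phi^j\rho_k\qquad\text{for all }j.
\]
This is impossible for large $j$, so \textbf{(B2)} holds.

The rest follows the usual route, as in \cite{BE,CF}. By Lemma \ref{lem:LY} and $L^1$ contraction, any spectral value $z$ of $\cL_\nu$ with $|z|\ge1$ is an eigenvalue of modulus one. If $u$ is an eigenfunction, then $\cL|u|=|u|$. Equality in the triangle inequality shows that $\phi=u/|u|$ satisfies $e^{i\nu\tau}\phi=z\,\phi\circ F$ $\mu_k$-a.e.\ for some $k$. Hence $\cL_\nu$ has spectral radius less than $1$ for $\nu\ne0$. For $\nu=0$, condition \textbf{(A6)} forces $z=1$, so $\cL^n\to\Pi$ exponentially fast.

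(a) Fix an integer $l>\max\{s,\delta+1\}$. Let $f,g\in C^l(M\times\T)$ have Fourier coefficients $f_j,g_j$ in the variable $z$. Then
\[
\iint f\cdot g\circ\tilde F^n\,\dd\mu_k\,\dd z=\sum_{j\in\mathbb Z}\int g_j\,\cL_{2\pi j}^n(f_{-j}\rho_k)\,\dd\m .
\]
Since $\Pi(f_0\rho_k)=\mu_k(f_0)\rho_k$, the term $j=0$ converges exponentially fast to $\mu_k(f_0)\mu_k(g_0)$. For $j\ne0$, use \eqref{DI} when $2\pi|j|\ge\nu_0$, and the spectral radius bound for the finitely many other $j$. The $j$th term is then at most
\[
C|j|^{\delta-l}e^{-\gamma'n}\|f\|_{C^l}\|g\|_{C^l}
\]
for some $\gamma'>0$, and these bounds are summable in $j$. For H\"older observables, mollify at scale $e^{-\eta n}$ with $\eta>0$ small.

(b) In the proof of the expansions \cite[Section 5]{CF}, conditions \textbf{(B1)} and \textbf{(P)} are used only through a bound $\|\cL_\nu^n\|_{H^s\to H^s}\le C|\nu|^{s+\delta}e^{-\gamma n}$ for large $|\nu|$. The value of $\delta$ plays no role there. This bound follows from \eqref{DI}, and we have just verified \textbf{(B2)}. So that proof applies unchanged. \qed

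\appendix
\section{Partial captivity: proof of Proposition \ref{prop:U}}\label{app}

Let $V$, $Q$ and $R$ be as in \eqref{Q} and \eqref{drift}, and put $K=\{|\xi|\le R\}$. Iterating $QV\le V/2+C1_K$ gives
\[
Q^jV\le2^{-j}V+C\sum_{i<j}2^{i-j}Q^i1_K.
\]
So \eqref{U} implies that $\ve_j=\sup Q^jV\to0$. Put $Q_0=1_{K^c}Q$, which satisfies $Q_0V\le V/2$. Decomposing according to the first visit to $K$, and using $1_K\le CV$,
\[
Q^jV=Q_0^jV+\sum_{i<j}Q_0^i(1_KQ^{j-i}V)\le\Big(2^{-j}+C\sum_{i<j}2^{-i}\ve_{j-i}\Big)V.
\]
Thus $Q^jV\le V/4$ for some $j$. By Lemma \ref{lem:symbol}, $\|\cL_\nu^{jn_1}\|_{s,1/\nu}\le2/3$ for all large $\nu$. Iterating gives \eqref{DI} with $\delta=0$.

Conversely, assume \eqref{DI} with $\delta=0$. The equality case of Lemma \ref{lem:symbol} gives
\[
\sum_{F^nx=y}J_n(x)V(G_n(x)\xi)\le Ce^{-2\gamma n}V(\xi),
\]
which implies \eqref{U}.

Finally, the maps of \cite{CF} have an unstable cone $\mathbf C_u$, whose vectors are expanded by $DF^n$ by a factor at least $C^{-1}\lambda^n$, with $\lambda>1$. In our notation, \textbf{(B1)} asks for $\kappa'\in(0,\log\lambda)$ and $\gamma_1>0$ with the following property. For all $(y,\xi)$, the total weight $\sum J_n(x)$ of those $x\in F^{-n}y$ that admit a unit vector $e\in D_xF^n\mathbf C_u$ with
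\[
\big|(G_n(x)\xi)\big((D_xF^n)^{-1}e\big)\big|\le e^{\kappa'n}\lambda^{-n}
\]
is at most $Ce^{-\gamma_1n}$. If $|G_n(x)\xi|\le R$, the left side is at most $CR\lambda^{-n}$. So every such $x$ is counted once $n$ is large, as observed in \cite[Section 2]{CF}. Thus \textbf{(B1)} implies \eqref{U}, hence \eqref{DI} with $\delta=0$. This implies \eqref{uniform}, and so \textbf{(H)} by Theorem \ref{thm:DI}(b). \qed

\end{document}
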